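\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}_p}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
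\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}

\title[Class groups in families of towers]{Class groups in families of non-abelian towers via ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove semicontinuity and generic constancy theorems for the growth of $p$-ranks of class groups in the tower cut out by a $p$-adic Galois representation, as the representation moves in a family. For $\ZZ_p$-extensions such results are due to Greenberg, Baba\u{\i}cev and Monsky. We need no hypothesis on the Galois groups of the towers. As an application, the $\mu$-invariant vanishes in the projective towers of all but finitely many forms of level $Np$ in a Hida family that meets an Eisenstein family outside weight one. The proof combines ultraproducts with Higman's criterion for relative projectivity.
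\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $K$ be a number field, assumed totally imaginary if $p=2$. If $L/K$ is a $\ZZ_p$-extension with layers $K_n$, then Iwasawa's invariant $\mu(L/K)$ is zero exactly when the $p$-rank of the class group of $K_n$ is $o(p^n)$. It is zero for the cyclotomic $\ZZ_p$-extension of an abelian field \cite{FW}, but it can be positive for other $\ZZ_p$-extensions \cite{Iw}. The $\ZZ_p$-extensions of $K$ are the points of a projective space over $\QQ_p$, and the way in which $\mu$ varies on this space is known \cite{Gr, Bab, Mon}:

\begin{theorem*}[Greenberg, Baba\u{\i}cev, Monsky]
The function $\mu$ is constant outside a finite union of hyperplanes. If $\mu(L/K)=0$ and no prime above $p$ splits completely in $L$, then $\mu$ vanishes on a neighbourhood of $L$.
\end{theorem*}

Non-abelian towers also come in families. Let $(R,\mf)$ be a complete noetherian local ring with finite residue field of characteristic $p$, let $S$ be a finite set of finite places of $K$, and let
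\[\rho : G_K \to GL_n(R)\]
be a continuous representation that is unramified at the finite places outside $S$. For instance, $\rho$ could be a universal deformation. For $\pf\in\Spec R$, let $L_\pf$ be the field cut out by $\rho \bmod \pf$, and put
\[ r(L_\pf/K) = \lim_{K'} \frac{\rk_p \Cl(K')}{[K':K]}. \]
Here $K'$ runs over the finite Galois extensions of $K$ in $L_\pf$; we will see that the limit exists. For $v \in S$, let $e_v(L_\pf)\leq\infty$ be the order of an inertia group at $v$ in $\Gal(L_\pf/K)$.

For $e \geq 1$, let $X_e\subset \Spec R$ be the set of kernels of local homomorphisms $R \to \Oc_E$, where $E/\QQ_p$ is a finite extension with ramification index at most $e$. If $\pf\in X_e$ then $L_\pf/K$ is a $p$-adic Lie extension. When it is infinite, a theorem of Perbet (\cite{Per}; see also \cite[\S1.1]{HM}) says that $r(L_\pf/K)=0$ if and only if the unramified Iwasawa module of $L_\pf$ has $\mu$-invariant zero over a uniform open subgroup of $\Gal(L_\pf/K)$. Hajir and Maire \cite{HM} constructed non-abelian extensions with $\mu>0$.

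One may therefore ask whether the theorem above has an analogue for the towers $L_\pf$. We show that it does.

\begin{theorem}\label{thm:main}
Let $\rho$ be as above and let $e \geq 1$.
\begin{enumerate}
\item The function
\[\pf \longmapsto r(L_\pf/K) + \sum_{v\in S} \frac{1}{e_v(L_\pf)}\]
is upper semicontinuous for the Zariski topology on $\Spec R$.
\item If $R$ is a domain, then there is a nonzero $f\in R$ such that $r(L_\pf/K) = r(L_{(0)}/K)$ for all $\pf\in X_e$ with $f\notin \pf$.
\item Let $\qf \in \Spec R$. Suppose that $r(L_\qf/K)=0$ and that each $v \in S$ has infinite decomposition groups in $\Gal(L_\qf/K)$. Then $r(L_\pf/K)=0$ for all $\pf \in X_e$ in some Zariski neighbourhood of $\qf$.
\end{enumerate}
\end{theorem}

The arguments for $\ZZ_p$-extensions, like later work such as \cite{Kl}, take place over commutative Iwasawa algebras. All $\ZZ_p$-extensions of $K$ lie in one $\ZZ_p^d$-extension, and the exceptional hyperplanes are read off from power series in $d$ variables. In the work of Emerton, Pollack and Weston \cite{EPW} a Galois representation varies, but only as a module of coefficients over a fixed tower. Neither approach is available here, for two reasons:
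\begin{itemize}
\item the compositum of the $L_\pf$ has a Galois group such as $SL_2(\ZZ_p[[t]])$, whose Iwasawa algebra is neither commutative nor noetherian;
\item the ring $R$ does not act on the Iwasawa modules, so there is no evident coherent sheaf on $\Spec R$ with these modules as fibres.
\end{itemize}
We know of no earlier result of this kind for families of non-solvable towers.

We treat the question as one of L\"uck approximation in characteristic $p$. Let $P$ be a pro-$p$ group and $M$ a finitely generated $\FF[[P]]$-module. The ratio $\dim M_N/[P:N]$ decreases as the open normal subgroup $N$ shrinks \cite[Lemma~4.1]{BLLS}, and so has a limit. That limit has been studied in \cite{BLLS} and \cite{JS}, among other places. The kernels of the specializations of $\rho$ do not shrink, however. They behave like the kernels of the maps $\ZZ_p^2\to\ZZ_p$, $(a,b)\mapsto a+p^ib$: each nontrivial element eventually survives, but the kernels stay outside a fixed neighbourhood of the identity. We have to show that such subgroups give the same limit.

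There are three steps. First, we attach to a family $(N_i)$ of open normal subgroups an ultraproduct of the modules $\FF[P/N_i]$. The family gives the correct limit for all finitely presented $M$ if and only if the dual of this ultraproduct is projective relative to every open normal subgroup of $P$. Second, relative projectivity is expressed by a trace identity, and this identity can be lifted along a nilpotent ideal. We can thus pass from $P/Z$ to $P$ when $Z$ is a finite normal subgroup. Third, we pull back normal series of the finite groups $P/N_i$ through the ultraproduct. Because $R$ is noetherian, the result is a well-ordered filtration of $P$ with finite steps, along which we argue by induction.

Theorem~\ref{thm:main} controls $r$, and hence the vanishing of $\mu$. We do not prove that a nonzero $\mu$-invariant is generically constant. The proof also gives no way of finding $f$.

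\subsection{Applications}

\subsubsection{Projective towers of modular forms}
Let $g$ be a cuspidal eigenform of weight at least $2$ without complex multiplication, and let $K(\mathbb{P}\rho_g)$ be the extension of $K$ cut out by its projective $p$-adic Galois representation. The Lie algebra of this extension is semisimple \cite{Rib}, so the tower contains no $\ZZ_p$-extension of any number field. The Ferrero--Washington theorem therefore does not apply to it directly. We can nevertheless reach it by deformation.

\begin{theorem}\label{thm:hida}
Let $p \geq 5$ and let $K/\QQ$ be abelian. Consider a cuspidal Hida family of tame level $N$ that meets an Eisenstein family outside weight one, in the sense of Definition~\ref{def:eis}. Then
\[r(K(\mathbb{P}\rho_g)/K)=0\]
for all but finitely many of the forms $g$ of level $Np$ and weight at least $2$ in the family.
\end{theorem}

There is such a family of tame level one for every irregular prime $p$. For $p=691$ one may take the family through Ramanujan's $\Delta$; see Example~\ref{ex:irregular}.

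\subsubsection{Mod $p$ Betti numbers}
Let $Y$ be a finite connected CW complex and let $\rho:\pi_1(Y)\to GL_n(R)$ be a homomorphism. For $\pf\in\Spec R$, let $Y_{\pf,j}$ be the finite cover of $Y$ defined by the kernel of $\rho \bmod (\pf+\mf^j)$, and put
\[\beta_k(\pf)=\lim_{j\to\infty}\frac{\dim H_k(Y_{\pf,j},\FF)}{[Y_{\pf,j}:Y]}.\]
For $\pf\in X_e$ these are the mod $p$ $L^2$-Betti numbers of Bergeron, Linnell, L\"uck and Sauer \cite{BLLS}.

\begin{theorem}\label{thm:betti}
Each $\beta_k$ is upper semicontinuous on $\Spec R$. If $R$ is a domain and $e\geq1$, then $\beta_k(\pf)=\beta_k((0))$ for all $\pf\in X_e$ outside a proper closed subset of $\Spec R$.
\end{theorem}

\subsubsection{L\"uck approximation}
The argument also gives the following statement about pro-$p$ groups, which need not be linear.

\begin{theorem}\label{thm:maxn}
Let $P$ be a pro-$p$ group with the ascending chain condition on closed normal subgroups. Let $N_1,N_2,\ldots$ be open normal subgroups such that each nontrivial element of $P$ lies in only finitely many of them. Then, for every finitely generated $\FF[[P]]$-module $M$, the ratios $\dim M_{N_i}/[P:N_i]$ converge to a limit that depends only on $M$.
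\end{theorem}

\subsection{Outline of the paper}
Section~\ref{sec:coinv} collects elementary facts about coinvariants and expresses class group ranks in terms of them. Section~\ref{sec:ultra} carries out the first two steps described above, and section~\ref{sec:noeth} the third. In section~\ref{sec:semi} we state and prove the semicontinuity theorem for arbitrary modules, and deduce Theorems~\ref{thm:main}, \ref{thm:hida} and~\ref{thm:betti}. Sections~\ref{sec:ultra} and~\ref{sec:noeth} involve no arithmetic and depend only on~\ref{sec:b}.

\subsection{Notation}
Dimensions and unadorned tensor products are over $\FF$, and $W^*$ is the linear dual of $W$. For a finite abelian group $A$ we put $\rk_p A=\dim A/pA$. The residue field of a prime ideal $\pf$ is $\kappa(\pf)$.

For a profinite group $G$ we write $\Lambda_G=\FF[[G]]$. Modules over $\Lambda_G$ carry no topology, and the letter $M$ always denotes a right module. A \emph{finite $G$-module} is a finite-dimensional $\FF$-vector space $V$ with a continuous left action of $G$. If $M$ is finitely generated, we put
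\[d_M(V)=\dim M\otimes_{\Lambda_G}V.\]

\section{Coinvariants and class groups}\label{sec:coinv}

\subsection{}\label{sec:b}
Let $P$ be a pro-$p$ group and $M$ a finitely generated $\Lambda_P$-module. Since the tensor product is right exact, $d_M$ is subadditive in short exact sequences. For an open normal subgroup $U$ of $P$, put
\[b_M(P/U)=\frac{d_M(\FF[P/U])}{[P:U]}.\]
The numerator is the dimension of the coinvariants $M_U = M \otimes_{\Lambda_P}\FF[P/U]$. The next lemma is a form of the well-known monotonicity of these ratios.

\begin{lemma}\label{lem:basic}
Let $V$ and $W$ be finite $P$-modules.
\begin{enumerate}
\item We have $d_M(V\otimes W)\leq \dim W\cdot d_M(V)$.
\item If $U$ acts trivially on $V$, then $d_M(V)\geq \dim V\cdot b_M(P/U)$. In particular $b_M(P/U)\leq b_M(P/U')$ whenever $U\subset U'$.
\end{enumerate}
\end{lemma}

\begin{proof}
All composition factors of $W$ are trivial, which gives (1). For (2), take $W=\FF[P/U]$ in (1) and use the isomorphism $V\otimes W\cong W^{\oplus\dim V}$.
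\end{proof}

For a closed normal subgroup $N$ we now define
\[b_M(P/N)=\inf_{U\supset N}b_M(P/U),\]
where $U$ is open and normal. By the lemma, this infimum is also a limit. It is the invariant of the $\Lambda_{P/N}$-module $M\otimes_{\Lambda_P}\Lambda_{P/N}$, and it does not increase when $N$ shrinks. For every finite $P$-module $V$ we have
\begin{equation}\label{eq:lower}
d_M(V)\geq \dim V\cdot b_M(P).
\end{equation}

\begin{lemma}\label{lem:subgroup}
Let $H$ be an open normal subgroup of $P$.
\begin{enumerate}
\item If $M$ is a finitely generated $\Lambda_H$-module and $M'=M\otimes_{\Lambda_H}\Lambda_P$, then $b_{M'}(P)=b_M(H)$.
\item If $M$ is a finitely generated $\Lambda_P$-module, then $b_M(H)=[P:H]\,b_M(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may compute all the invariants with subgroups $U\subset H$ that are open and normal in $P$. Part (1) holds because $\FF[P/U]$ is a direct sum of $[P:H]$ copies of $\FF[H/U]$ as an $H$-module. Part (2) holds because $\FF[P/U]=\Lambda_P\otimes_{\Lambda_H}\FF[H/U]$.
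\end{proof}

\subsection{}
To pass from approximate to exact equalities we will use the following theorem; see \cite{Har}, or \cite[\S1.3 and Theorem~2.1]{BLLS}.

\begin{theorem}[Harris]\label{thm:harris}
Let $H$ be a torsion-free closed pro-$p$ subgroup of $GL_d(\ZZ_p)$, so that $\Lambda_H$ is a noetherian domain. If $M$ is a finitely generated $\Lambda_H$-module, then $b_M(H)$ is the rank of $M$. In particular it is an integer.
\end{theorem}

\subsection{}\label{sec:class}
Let $K$ and $S$ be as in the introduction. Let $K_1/K$ be a finite Galois extension, unramified at the finite places outside $S$, and let $\Omega$ be the maximal pro-$p$ extension of $K_1$ unramified outside $S$. Put $\Pi=\Gal(\Omega/K)$ and $\Pi_1=\Gal(\Omega/K_1)$. By class field theory these groups are topologically finitely generated.

Fix a subset $\Sigma\subset S$. For $v\in S$, let $H_v\subset \Pi$ be a decomposition group at $v$ if $v\in\Sigma$, and an inertia group at $v$ otherwise. If $L\subset\Omega$ is Galois over $K$, let $h_v(L)\leq\infty$ be the order of the image of $H_v$ in $\Gal(L/K)$. For a finite extension $K'/K$, let $\Cl_\Sigma(K')$ be the quotient of $\Cl(K')$ by the classes of the primes above $\Sigma$.

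\begin{proposition}\label{prop:class}
There are finitely generated $\Lambda_\Pi$-modules $M_\Sigma$ and $M_v$, for $v\in S$, with the following property. If $K_1\subset K'\subset\Omega$ and $K'/K$ is finite Galois with group $Q$, then
\begin{align*}
d_{M_v}(\FF[Q])&=\frac{|Q|}{h_v(K')},\\
d_{M_\Sigma}(\FF[Q])&=\rk_p\Cl_\Sigma(K')+|Q|-1+\sum_{v\in S}\frac{|Q|}{h_v(K')}.
\end{align*}
\end{proposition}

\begin{proof}
Write $V=\FF[Q]$. We construct left modules $B$ for which $\Hom_{\Lambda_\Pi}(B,V)$ has the stated dimension. This suffices: if $M$ is the right module obtained from $B$ by $g\mapsto g^{-1}$, then $\Hom_{\Lambda_\Pi}(B,V)$ is dual to $M\otimes_{\Lambda_\Pi}V$, because $V$ is self-dual.

For the first formula, let $B$ be the quotient of $\Lambda_\Pi$ by the left ideal generated by the $h-1$ with $h\in H_v$. Then $\Hom_{\Lambda_\Pi}(B,V)=V^{H_v}$, which has dimension $|Q|/h_v(K')$.

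For the second, let $I_\Pi$ be the augmentation ideal of $\Lambda_\Pi$. It is finitely generated, and $\Hom_{\Lambda_\Pi}(I_\Pi,V)$ is the space of continuous $1$-cocycles. Let $B$ be the quotient of $I_\Pi\oplus\bigoplus_{v\in S}\Lambda_\Pi x_v$ by the relations
\[h-1=(h-1)x_v\qquad(v\in S,\ h\in H_v).\]
A homomorphism $B\to V$ consists of a cocycle $z$ and elements $a_v\in V$ such that $z(h)=(h-1)a_v$ for all $h\in H_v$. The cocycles that occur are those whose classes lie in
\[\mathcal{H}=\ker\Bigl(H^1(\Pi,V)\to\prod_{v\in S}H^1(H_v,V)\Bigr),\]
and $z$ determines each $a_v$ up to $V^{H_v}$. The coboundaries form a space of dimension $|Q|-1$. Hence
\[\dim\Hom_{\Lambda_\Pi}(B,V)=\dim\mathcal{H}+|Q|-1+\sum_{v\in S}\dim V^{H_v}.\]

Put $N=\Gal(\Omega/K')$. By Shapiro's lemma and the double coset formula, $\mathcal{H}$ is the group of continuous characters $N\to\FF$ that are trivial on every $N\cap gH_vg^{-1}$. The Hilbert $p$-class field of $K'$ lies in $\Omega$, so class field theory identifies this group with $\Hom(\Cl_\Sigma(K'),\FF)$.
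\end{proof}

\subsection{}\label{sec:c}
Let $K_1\subset L\subset\Omega$, with $L/K$ Galois. We regard $M_\Sigma$ and $M_v$ as finitely generated $\Lambda_{\Pi_1}$-modules. Dividing the formulae above by $|Q|$ and letting $K'$ increase to $L$, we see that
\[r_\Sigma(L/K)=\lim_{K'}\frac{\rk_p\Cl_\Sigma(K')}{[K':K]}\]
exists, and that
\begin{align}
c_\Sigma(L):=r_\Sigma(L/K)+\sum_{v\in S}\frac1{h_v(L)}&=\frac{b_{M_\Sigma}(\Gal(L/K_1))}{[K_1:K]}-1,\label{eq:c}\\
\frac1{h_v(L)}&=\frac{b_{M_v}(\Gal(L/K_1))}{[K_1:K]}.\label{eq:h}
\end{align}
In particular $c_\Sigma(L)$ does not increase when $L$ grows.

We need two choices of $\Sigma$. If $\Sigma=\emptyset$, then $r_\Sigma=r$ and $h_v=e_v$. If $\Sigma=S$, then $|Q|/h_v(K')$ is the number of primes of $K'$ above $v$, and so
\begin{equation}\label{eq:compare}
r_S(L/K)\leq r(L/K)\leq c_S(L).
\end{equation}
The three terms are equal if each $v\in S$ has infinite decomposition groups in $\Gal(L/K)$.

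\section{Ultraproducts}\label{sec:ultra}

In this section we fix a set $I$, an ultrafilter $\omega$ on $I$, and positive integers $(\nu_i)_{i\in I}$. We say that something holds for \emph{most} $i$ if it holds on a member of $\omega$. Families indexed by $I$ need only be defined for most $i$. We write $a_i=o(\nu_i)$ if $\lim_\omega a_i/\nu_i=0$.

\subsection{}
Let $E=(E_i)$ be a family of finite-dimensional $\FF$-vector spaces. Define
\[\Uc(E)=\prod_i\Hom(\FF^{\nu_i},E_i)\Big/\bigl\{(\phi_i):\operatorname{rank}\phi_i=o(\nu_i)\bigr\},\qquad D(E)=\Uc(E)^*.\]
This is a module version of the rank ultraproduct of matrix algebras used by Elek and Szab\'o \cite{ES}.

The functor $\Uc$ is exact, since it is additive and every short exact sequence of such families splits. Moreover $\Uc(E)=0$ if and only if $\dim E_i=o(\nu_i)$, as one sees by taking $\phi_i$ of rank $\min(\nu_i,\dim E_i)$. If the $E_i$ are left modules over an $\FF$-algebra $\Lambda$, then $\Uc(E)$ is a left $\Lambda$-module and $D(E)$ is a right $\Lambda$-module.

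The following lemma rests on the standard fact that an exact sequence is pure if and only if its dual splits.

\begin{lemma}\label{lem:split}
Let $0\to V'\to V\to V''\to0$ be an exact sequence of families of finite-dimensional left $\Lambda$-modules. The surjection $D(V)\to D(V')$ has a $\Lambda$-linear section if and only if
\[\dim M\otimes_\Lambda V_i=\dim M\otimes_\Lambda V'_i+\dim M\otimes_\Lambda V''_i+o(\nu_i)\]
for every finitely presented $\Lambda$-module $M$.
\end{lemma}

\begin{proof}
The displayed condition says that the kernel of $M\otimes_\Lambda V_i'\to M\otimes_\Lambda V_i$ has dimension $o(\nu_i)$. Since $\Uc$ is exact and $M$ is finitely presented, $\Uc(M\otimes_\Lambda V)=M\otimes_\Lambda\Uc(V)$, and likewise for $V'$. The condition is therefore equivalent to the injectivity of
\[M\otimes_\Lambda\Uc(V')\to M\otimes_\Lambda\Uc(V).\]
By taking direct limits, this holds for all finitely presented $M$ if and only if it holds for all $M$. Dually, this says that
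\[\Hom_\Lambda(M,D(V))\to\Hom_\Lambda(M,D(V'))\]
is surjective for all $M$. That is equivalent to the existence of a section, as one sees by taking $M=D(V')$.
\end{proof}

\subsection{}\label{sec:trace}
Let $P$ be a pro-$p$ group and $U$ an open normal subgroup, so that $\Lambda_P=\bigoplus_{g\in U\backslash P}\Lambda_Ug$. If $\theta$ is a $\Lambda_U$-linear map between right $\Lambda_P$-modules, then its relative trace
\[\Tr_U^P(\theta):x\longmapsto\sum_{g\in U\backslash P}\theta(xg^{-1})g\]
is $\Lambda_P$-linear. Relative traces are transitive, and they commute with composition by $\Lambda_P$-linear maps on either side. Following Higman's criterion \cite{Hig}, we call a right $\Lambda_P$-module \emph{$U$-projective} if its identity map is $\Tr_U^P(\theta)$ for some $\Lambda_U$-linear endomorphism $\theta$. A direct summand of a $U$-projective module is $U$-projective.

If $D$ is a right $\Lambda_P$-module and $W$ is a right $\FF[P/U]$-module, then $D\otimes W$ is a $\Lambda_P$-module, with $\Lambda_U$ acting on the first factor and $P$ acting diagonally. The module $D\otimes\FF[P/U]$ is $U$-projective. Indeed its identity map is $\Tr_U^P(1\otimes\delta)$, where $\delta$ is the coordinate projection of $\FF[P/U]$ onto $\FF\cdot 1$.

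If $V$ is a family of finite $P$-modules and $W$ is a finite $P/U$-module, then there is a natural isomorphism $D(V\otimes W)=D(V)\otimes W^*$ of $\Lambda_P$-modules.

\subsection{}
Let $(N_i)$ be a family of open normal subgroups of $P$.

\begin{definition}
The family $(N_i)$ \emph{approximates} $P$ if $\lim_\omega b_M(P/N_i)=b_M(P)$ for every finitely presented $\Lambda_P$-module $M$.
\end{definition}

The limit is always at least $b_M(P)$. By Lemma~\ref{lem:basic}, the property is preserved if each $N_i$ is replaced by a smaller open normal subgroup.

\begin{proposition}\label{prop:criterion}
Put $V_i=\FF[P/N_i]$, and suppose that $\dim V_i/\nu_i$ is independent of $i$.
\begin{enumerate}
\item If $(N_i)$ approximates $P$, then $D(V)$ is $U$-projective for every open normal subgroup $U$.
\item If $D(V)$ is $U$-projective for all sufficiently small open normal subgroups $U$, then $(N_i)$ approximates $P$.
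\end{enumerate}
\end{proposition}

\begin{proof}
Write $D=D(V)$, and let $M$ be finitely presented.

(1) Put $W=\FF[P/U]$, and let $W''$ be the quotient of $W$ by its line of invariants. By \eqref{eq:lower}, subadditivity and Lemma~\ref{lem:basic}(1),
\begin{align*}
\dim W\cdot\dim V_i\cdot b_M(P)&\leq d_M(V_i\otimes W)\\
&\leq d_M(V_i)+d_M(V_i\otimes W'')\leq\dim W\cdot d_M(V_i).
\end{align*}
By hypothesis the outer terms differ by $o(\nu_i)$, so the same is true of the inner terms. Lemma~\ref{lem:split} now shows that $D$ is a direct summand of $D\otimes W^*\cong D\otimes\FF[P/U]$. Hence $D$ is $U$-projective.

(2) Suppose that $\Tr_U^P(\theta)=1$ on $D$. Let $0\to W'\to W\to W''\to0$ be an exact sequence of finite $P/U$-modules, and let $s$ be a linear section of $\pi:W^*\to W'^*$. Then
\[(1\otimes\pi)\circ\Tr_U^P(\theta\otimes s)=\Tr_U^P(\theta\otimes1)=1,\]
so $D\otimes W^*\to D\otimes W'^*$ has a $\Lambda_P$-linear section. By Lemma~\ref{lem:split},
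\[d_M(V_i\otimes W)=d_M(V_i\otimes W')+d_M(V_i\otimes W'')+o(\nu_i).\]
Induction along a composition series gives $d_M(V_i\otimes W)=\dim W\cdot d_M(V_i)+o(\nu_i)$. On the other hand, $d_M(V_i\otimes W)\leq\dim V_i\cdot d_M(W)$ by Lemma~\ref{lem:basic}(1). Taking $W=\FF[P/U]$, we obtain
\[\lim_\omega b_M(P/N_i)\leq b_M(P/U).\]
It remains to take the infimum over $U$.
\end{proof}

\subsection{}
We can now lift the approximation property through a finite normal subgroup.

\begin{proposition}\label{prop:lift}
Let $Z$ be a finite normal subgroup of $P$. Suppose that $N_i\cap Z=1$ for most $i$, and that $(N_iZ/Z)$ approximates $P/Z$. Then $(N_i)$ approximates $P$.
\end{proposition}

\begin{proof}
Take $\nu_i=[P:N_i]$, and put
\[V_i=\FF[P/N_i],\qquad \overline V_i=V_i^Z\cong\FF[P/N_iZ],\qquad D=D(V),\qquad\overline D=D(\overline V).\]
Every sufficiently small open normal subgroup $U$ of $P$ satisfies $U\cap Z=1$. Fix such a $U$. By Proposition~\ref{prop:criterion}(2), it is enough to show that $D$ is $U$-projective. Put $H=UZ=U\times Z$, so that $\Lambda_H=\Lambda_U\otimes\FF[Z]$. Let $J$ be the augmentation ideal of $\FF[Z]$, which is nilpotent.

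\emph{Step 1: $D$ is free over $\FF[Z]$, and $\overline D=D/DJ$.} For most $i$ the group $Z$ acts freely on $P/N_i$. Thus $V_i\cong\FF[Z]\otimes E_i$ as a $Z$-module, for some vector space $E_i$. The map $D\to\overline D$ is then obtained by tensoring $\FF[Z]^*\to(\FF[Z]^Z)^*$ with $D(E)$. Both assertions follow, since $\FF[Z]^*$ is free of rank one.

\emph{Step 2: the map $D\to\overline D$ has a $\Lambda_U$-linear section $\sigma$.} Let $M$ be a finitely presented $\Lambda_U$-module, and identify $U$ with the open normal subgroup $H/Z$ of $P/Z$. We apply the hypothesis to $M\otimes_{\Lambda_U}\Lambda_{P/Z}$. With Lemma~\ref{lem:subgroup}(1), this gives
\[d_M(\overline V_i)=\frac{\nu_i}{|Z|}\,b_M(U)+o(\nu_i).\]
Right multiplication makes $V_i$ a free right $\FF[Z]$-module. Tensoring it over $\FF[Z]$ with a composition series of the left module $\FF[Z]$, we obtain a filtration of $V_i$ by $P$-submodules. Its first step is $\overline V_i$, and each of its $|Z|$ quotients is isomorphic to $\overline V_i$. Together with \eqref{eq:lower} for the group $U$, this yields
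\[\nu_i\,b_M(U)\leq d_M(V_i)\leq d_M(\overline V_i)+d_M(V_i/\overline V_i)\leq|Z|\,d_M(\overline V_i).\]
The outer terms differ by $o(\nu_i)$, so Lemma~\ref{lem:split} provides $\sigma$.

\emph{Step 3: $D\cong\overline D\otimes\FF[Z]$ as a module over $\Lambda_U\otimes\FF[Z]$.} The map
\[\overline D\otimes\FF[Z]\to D,\qquad x\otimes z\mapsto\sigma(x)z\]
is linear over this ring. By Step 1 it is a map of free $\FF[Z]$-modules which is an isomorphism modulo $J$. Since $J$ is nilpotent, it is an isomorphism. We use it to identify the two sides.

\emph{Step 4: lifting the trace identity.} By Proposition~\ref{prop:criterion}(1) for $P/Z$, there is a $\Lambda_{H/Z}$-linear endomorphism $\overline\theta$ of $\overline D$ with $\Tr_{H/Z}^{P/Z}(\overline\theta)=1$. Let $\delta$ be the coordinate projection of $\FF[Z]$ onto $\FF\cdot1$. Then $\theta=\overline\theta\otimes\delta$ is a $\Lambda_U$-linear endomorphism of $D$, and $\Tr_U^H(\theta)=\overline\theta\otimes1$ induces $\overline\theta$ on $D/DJ$. Therefore
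\[\tau=\Tr_U^P(\theta)=\Tr_H^P(\overline\theta\otimes1)\]
is a $\Lambda_P$-linear endomorphism of $D$ that induces the identity on $D/DJ$. It follows that $(\tau-1)^kD\subset DJ^k$ for all $k$, so $\tau$ is invertible. Finally $\Tr_U^P(\tau^{-1}\theta)=1$.
\end{proof}

\section{Noetherian systems of subgroups}\label{sec:noeth}

\subsection{}
Let $P$ be a pro-$p$ group. The following definition isolates what we need from the noetherian property of $R$.

\begin{definition}\label{def:system}
A set $\Nc$ of closed normal subgroups of $P$ is a \emph{noetherian system} if:
\begin{enumerate}
\item $\Nc$ contains $P$ and is closed under arbitrary intersections;
\item $\Nc$ satisfies the ascending chain condition;
\item every member of $\Nc$ is an intersection of open members of $\Nc$;
\item there is a constant $c$ such that every open member of $\Nc$ is joined to $P$ by a finite chain in $\Nc$ whose successive indices are at most $c$.
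\end{enumerate}
\end{definition}

If the closed normal subgroups of $P$ satisfy the ascending chain condition, then they form a noetherian system, with $c=p$. Our other example is the following.

\begin{lemma}\label{lem:congruence}
Let $(R,\mf)$ be a complete noetherian local ring with finite residue field. Let $A$ be an $R$-algebra, not necessarily commutative, that is finitely generated as an $R$-module. Let $P$ be a closed pro-$p$ subgroup of $A^\times$. Then the groups
\[P(\af)=P\cap(1+\af),\]
for two-sided ideals $\af$ of $A$, form a noetherian system.
\end{lemma}

\begin{proof}
Condition (1) is clear. A member $N$ of the system equals $P(\af_N)$, where $\af_N$ is the ideal generated by the $g-1$ with $g\in N$. Since $\af_N$ increases with $N$ and $A$ is a noetherian $R$-module, (2) follows. By Krull's intersection theorem, $P(\af)$ is the intersection of the open subgroups $P(\af+\mf^kA)$. This proves (3).

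It also shows that an open member is $P(\af)$ for some $\af$ of finite index. Choose a maximal chain of two-sided ideals from $\af$ to $A$. Each quotient $\bfr/\bfr'$ in this chain is a simple bimodule, so it is killed by $\mf$. It is thus a cyclic module over the finite ring $(A/\mf A)\otimes_R(A/\mf A)^{\mathrm{op}}$, and its order is at most the order $c$ of this ring. If $g,h\in P(\bfr)$ are congruent modulo $\bfr'$, then $g^{-1}h\in P(\bfr')$. Hence $[P(\bfr):P(\bfr')]\leq c$.
\end{proof}

\subsection{}
All the results of the introduction come from the next theorem.

\begin{theorem}\label{thm:approx}
Let $\Nc$ be a noetherian system in a pro-$p$ group $P$. Let $M$ be a finitely generated $\Lambda_P$-module, and let $\eta>0$. There is a finite set $\Xi\subset P\smallsetminus\{1\}$ such that
\[b_M(P/N)<b_M(P)+\eta\]
for every $N\in\Nc$ that is disjoint from $\Xi$.
\end{theorem}

\begin{proof}
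We first reduce to finitely presented modules. Choose an open normal $U$ with $b_M(P/U)<b_M(P)+\eta/2$. By keeping only finitely many of the relations of $M$, we obtain a finitely presented $M'$ that surjects onto $M$ and has $b_{M'}(P/U)=b_M(P/U)$. Then $b_M(P/N)\leq b_{M'}(P/N)$ for all $N$, and $b_{M'}(P)<b_M(P)+\eta/2$. So the theorem for $M'$ and $\eta/2$ implies it for $M$ and $\eta$.

Suppose, then, that $M$ is finitely presented and that the theorem fails. Let $I$ be the set of finite subsets of $P\smallsetminus\{1\}$. For each $i\in I$ choose $N_i\in\Nc$, disjoint from $i$, with
\begin{equation}\label{eq:bad}
b_M(P/N_i)\geq b_M(P)+\eta.
\end{equation}
Enlarging $N_i$ preserves this inequality. By conditions (1) and (3) of Definition~\ref{def:system}, we may therefore suppose that $N_i$ is open. Choose an ultrafilter $\omega$ on $I$ that contains $\{i:g\in i\}$ for every $g\neq1$. Then each $g\neq 1$ lies outside $N_i$ for most $i$.

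By condition (4) there are chains in $\Nc$
\[P=N_{i,0}\supset N_{i,1}\supset\cdots\supset N_{i,l_i}=N_i\]
with successive indices at most $c$. Put $N_{i,k}=N_i$ for $k>l_i$. For a family $m=(m_i)$ of nonnegative integers, define
\[C(m)=\{g\in P: g\in N_{i,m_i}\text{ for most }i\}=\bigcup_{I'\in\omega}\ \bigcap_{i\in I'}N_{i,m_i}.\]
This is a directed union of members of $\Nc$, so by condition (2) it equals one of its terms. Thus
\[C(m)\in\Nc,\qquad\text{and}\qquad C(m)\subset N_{i,m_i}\ \text{ for most }i.\]
Write $m'\leq m$ if $m'_i\leq m_i$ for most $i$. Any two families are comparable, and $m'\leq m$ implies $C(m')\supset C(m)$. In particular the groups $C(m)$ are totally ordered by inclusion.

\emph{Claim. For every $m$, the family $(N_{i,m_i}/C(m))$ approximates $P/C(m)$.}

For $m=(l_i)$ we have $C(m)=1$, and the claim contradicts \eqref{eq:bad}. So it remains to prove the claim.

Put $C=C(m)$. By condition (2), we may assume the claim for all $m'$ with $C(m')\supsetneq C$; any such $m'$ satisfies $m'\leq m$. There is nothing to prove if $C=P$. Otherwise, let $\Cc$ be the set of groups $C(m')$ that strictly contain $C$. It contains $P$. Let $C^+$ be the intersection of its members.

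\emph{Suppose that $C^+=C$.} Let $M_1$ be a finitely presented $\Lambda_{P/C}$-module, and let $U\supset C$ be an open normal subgroup of $P$. By compactness, $U$ contains some $C(m')\in\Cc$. Using $m'\leq m$ and the claim for $m'$, we get
\[\lim_\omega b_{M_1}(P/N_{i,m_i})\leq\lim_\omega b_{M_1}(P/N_{i,m'_i})=b_{M_1}(P/C(m'))\leq b_{M_1}(P/U).\]
Taking the infimum over $U$ proves the claim for $m$.

\emph{Suppose that $C^+\neq C$.} Choose $g\in C^+\smallsetminus C$. For most $i$ there is a largest integer $k_i$ with $g\in N_{i,k_i}$, and $k_i<m_i$. Write $k=(k_i)$ and $k+1=(k_i+1)$. Both $C(k)$ and $C(k+1)$ contain $C$. The first contains $g$, so it belongs to $\Cc$ and the claim holds for $k$. The second does not contain $g$, so it does not belong to $\Cc$. Hence $C(k+1)=C$.

It follows that $Z=C(k)/C$ embeds in the ultraproduct of the groups $N_{i,k_i}/N_{i,k_i+1}$, each of which has order at most $c$. So $Z$ is a finite normal subgroup of $P/C$. Put $N_i'=N_{i,k_i+1}/C$. Each of the finitely many nontrivial elements of $Z$ lies outside $N_i'$ for most $i$, so $N_i'\cap Z=1$ for most $i$. Moreover
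\[N_i'Z/Z\subset N_{i,k_i}/C(k)\]
for most $i$, so $(N_i'Z/Z)$ approximates $P/C(k)$. By Proposition~\ref{prop:lift}, $(N_i')$ approximates $P/C$. Since $N_{i,m_i}/C\subset N_i'$ for most $i$, the claim holds for $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxn}]
Apply Theorem~\ref{thm:approx} to the system of all closed normal subgroups. Any finite subset of $P\smallsetminus\{1\}$ is disjoint from $N_i$ for large $i$, so $b_M(P/N_i)$ tends to $b_M(P)$.
\end{proof}

\section{Semicontinuity}\label{sec:semi}

\subsection{Statements}
Let $(R,\mf)$ be a complete noetherian local ring with finite residue field of characteristic $p$. Let $T$ be a finitely generated $R$-module with a continuous $R$-linear action of a pro-$p$ group $G$, and let $M$ be a finitely generated $\Lambda_G$-module. For $\pf\in\Spec R$, let $N_\pf$ be the kernel of the action of $G$ on $T\otimes_R\kappa(\pf)$. It is the preimage of $1+\af_\pf$, where
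\[\af_\pf=\ker\bigl(\End_R(T)\to\End_{\kappa(\pf)}(T\otimes_R\kappa(\pf))\bigr),\]
and so it is closed. Put
\[b(\pf)=b_M(G/N_\pf).\]

\begin{theorem}\label{thm:generic}
Suppose that $R$ is a domain and that $T$ is torsion-free. Then $b(\pf)\geq b((0))$ for all $\pf$, and:
\begin{enumerate}
\item for each $\eta>0$ there is a nonzero $f\in R$ such that $b(\pf)<b((0))+\eta$ whenever $f\notin\pf$;
\item for each $e\geq1$ there is a nonzero $f\in R$ such that $b(\pf)=b((0))$ whenever $\pf\in X_e$ and $f\notin\pf$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:usc}
If $T$ is free and $R$ is arbitrary, then $b$ is upper semicontinuous on $\Spec R$.
\end{corollary}

\begin{remark}
The bound on ramification in (2) is necessary. Let a generator of $G=\ZZ_p$ act on $T=R=\ZZ_p[[t]]$ as $1+t$, and take $M=\FF$. Then $b((0))=0$, while $b(\pf)=p^{-j}$ if $1+t$ is a primitive $p^j$th root of unity modulo $\pf$.
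\end{remark}

\subsection{Denominators}
The next lemma needs no hypothesis on $R$ or $T$.

\begin{lemma}\label{lem:discrete}
For each $e\geq1$ there is an integer $q\geq 1$ such that $q\,b(\pf)\in\ZZ$ for all $\pf\in X_e$.
\end{lemma}

\begin{proof}
Let $G'$ be the kernel of the action of $G$ on the finite module $T/\mf^{2e}T$, and put $q=[G:G']$. Suppose that $\pf$ is the kernel of a local homomorphism $R\to\Oc_E$, where $E/\QQ_p$ has ramification index at most $e$. Let $T_E$ be the image of $T\otimes_R\Oc_E$ in $T\otimes_RE$. It is a finite free $\ZZ_p$-module on which $G/N_\pf$ acts faithfully and continuously.

The ideal $\mf^{2e}$ maps into $p^2\Oc_E$. Hence the image $H$ of $G'$ in $G/N_\pf$ acts trivially on $T_E/p^2T_E$, and is therefore torsion-free. Its index in $G/N_\pf$ divides $q$. The lemma now follows from Lemma~\ref{lem:subgroup}(2) and Theorem~\ref{thm:harris}.
\end{proof}

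\subsection{The proofs}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Put $A=\End_R(T)$ and let $P$ be the image of $G$ in $A^\times$. Since $T$ is torsion-free, $P=G/N_{(0)}$. Also $G/N_\pf=P/P(\af_\pf)$. This gives $b(\pf)\geq b((0))$.

Apply Theorem~\ref{thm:approx} to $M\otimes_{\Lambda_G}\Lambda_P$ and the system of Lemma~\ref{lem:congruence}, and let $\Xi$ be the resulting finite set. Choose $f\neq0$ such that $T[1/f]$ is free over $R[1/f]$, and fix a basis. For each $g\in\Xi$ the matrix of $g-1$ has a nonzero entry. After replacing $f$ by a nonzero multiple, we may suppose that these entries are units in $R[1/f]$. If $f\notin\pf$, then no element of $\Xi$ acts trivially on $T\otimes_R\kappa(\pf)$, so $P(\af_\pf)$ is disjoint from $\Xi$. This proves (1).

For (2), let $q$ be as in Lemma~\ref{lem:discrete}. Apply (1) with $\eta$ so small that no element of $q^{-1}\ZZ$ lies strictly between $b((0))$ and $b((0))+\eta$.
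\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:usc}]
Fix a real number $t$ and put $F=\{\pf:b(\pf)\geq t\}$. Let $\qf$ be the generic point of an irreducible component of the closure of $F$, so that $F\cap\Spec R/\qf$ is dense in $\Spec R/\qf$. We apply Theorem~\ref{thm:generic} to $R/\qf$ and the free module $T/\qf T$. If $b(\qf)<t$, then part (1) gives a nonempty open subset of $\Spec R/\qf$ that is disjoint from $F$, which is impossible. So $b(\qf)\geq t$, and then $b(\pf)\geq t$ for all $\pf\supset\qf$. Thus $F$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In~\ref{sec:class} take $K_1=L_\mf$. The kernel of $GL_n(R)\to GL_n(R/\mf)$ is pro-$p$, so $K_1\subset L_\pf\subset\Omega$ for every $\pf$. Let $G=\Pi_1$ act on $T=R^n$ through $\rho$. Then $G/N_\pf=\Gal(L_\pf/K_1)$.

The function in (1) is $c_\emptyset(L_\pf)$. It is upper semicontinuous by \eqref{eq:c} and Corollary~\ref{cor:usc}.

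By \eqref{eq:c} and \eqref{eq:h} with $\Sigma=\emptyset$,
\[r(L_\pf/K)=\frac{1}{[K_1:K]}\Bigl(b_{M_\emptyset}(G/N_\pf)-\sum_{v\in S}b_{M_v}(G/N_\pf)\Bigr)-1.\]
Part (2) follows on applying Theorem~\ref{thm:generic}(2) to each of these modules and multiplying the resulting elements $f$.

For (3), take $\Sigma=S$. The function $\pf\mapsto c_S(L_\pf)$ is nonnegative, and it is upper semicontinuous by \eqref{eq:c} and Corollary~\ref{cor:usc}. By the hypotheses and the remark following \eqref{eq:compare}, it vanishes at $\qf$. By Lemma~\ref{lem:discrete}, its values on $X_e$ lie in $q^{-1}\ZZ$ for some integer $q\geq1$. So the set on which it is less than $1/q$ is an open neighbourhood of $\qf$, and it vanishes at every point of $X_e$ in this set. At these points $r(L_\pf/K)=0$, by \eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
Let $\Pi$ be the closure of the image of $\rho$, and let $G$ be the kernel of $\Pi\to GL_n(R/\mf)$, acting on $T=R^n$. Tensoring the cellular chain complex of the universal cover of $Y$ with $\Lambda_\Pi$ gives a complex of finite free $\Lambda_\Pi$-modules. Let $a_k$ be its rank in degree $k$, and let $M_k$ be the cokernel of its differential from degree $k$ to degree $k-1$. If $Y_Q$ is the cover defined by a finite continuous quotient $Q$ of $\Pi$, then, as in \cite[\S2]{BLLS},
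\[\dim H_k(Y_Q,\FF)=d_{M_k}(\FF[Q])+d_{M_{k+1}}(\FF[Q])-a_{k-1}|Q|.\]
With $M=M_k\oplus M_{k+1}$, this gives $\beta_k(\pf)=b(\pf)/[\Pi:G]-a_{k-1}$. Now apply Corollary~\ref{cor:usc} and Theorem~\ref{thm:generic}(2).
\end{proof}

\subsection{Hida families}
Let $p\geq5$. By a cuspidal Hida family of tame level $N$ we mean an irreducible component of Hida's ordinary cuspidal Hecke algebra. Let $R$ be its normalization. This is a complete normal local domain of dimension two, finite over $\ZZ_p[[t]]$.

We recall what we need from \cite{Hida}. There is a finitely generated torsion-free $R$-module $T_0$ of rank two with a continuous action of $G_\QQ$, unramified outside $Np\infty$. If $\pf$ has height one then $R_\pf$ is a discrete valuation ring, so
\[\rho_\pf=T_0\otimes_R\kappa(\pf)\]
is a two-dimensional representation over the local field $\kappa(\pf)$. Each integer $k\geq2$ defines a $\ZZ_p$-valued point of $\ZZ_p[[t]]$. The primes $\pf$ of $R$ above this point give the eigenforms $g$ of weight $k$ and level $Np$ in the family, and $\rho_\pf$ is the representation $\rho_g$. For these primes, $[\kappa(\pf):\QQ_p]$ is at most the number of generators of $R$ as a $\ZZ_p[[t]]$-module. So they all lie in a single $X_e$.

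\begin{definition}\label{def:eis}
The family \emph{meets an Eisenstein family outside weight one} if there is a height one prime $\qf$ of $R$ such that, over a finite extension of $\kappa(\qf)$, the semisimplification of $\rho_\qf$ is a sum $\chi_1\oplus\chi_2$ of characters with $\chi_1/\chi_2$ of infinite order.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:hida}]
Let $K_0$ be the abelian extension of $\QQ$ cut out by the reductions of $\chi_1$ and $\chi_2$. Its degree is prime to $p$, so $\rk_p\Cl(K')\leq\rk_p\Cl(K'K_0)$ for every number field $K'$. It is therefore enough to prove the theorem for the abelian field $KK_0$, and we assume that $K_0\subset K$.

The characteristic polynomial of an element $\gamma\in G_K$ on $T_0\otimes_R\kappa((0))$ has coefficients in $R$, because $R$ is normal. Reducing it first modulo $\qf$, we see that it is congruent to $(X-1)^2$ modulo $\mf$. By the Cayley--Hamilton theorem, $\gamma$ is unipotent on $T_0/\mf T_0$. Hence $G_K$ acts on $T_0$ through a pro-$p$ group.

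In~\ref{sec:class}, take $K_1=K$ and let $S$ be the set of places dividing $Np$. Then $G=\Pi$ acts by conjugation on the torsion-free module $T=\End_R(T_0)$. Let $L_\pf\subset\Omega$ be the fixed field of $N_\pf$. If $\pf$ has height one then $T\otimes_R\kappa(\pf)=\End(\rho_\pf)$, so $L_\pf=K(\mathbb{P}\rho_\pf)$.

The field $L_\qf$ contains the extension of $\QQ$ cut out by $\chi_1/\chi_2$. That extension is infinite, abelian and finitely ramified, and its Galois group has an open pro-$p$ subgroup. By the Kronecker--Weber theorem it contains the $\ZZ_p$-extension of $\QQ$. Writing $K^{\mathrm{cyc}}$ for the cyclotomic $\ZZ_p$-extension of $K$, we thus have
\[K^{\mathrm{cyc}}\subset L_\qf\subset L_{(0)}.\]
Since $K$ is abelian, $r(K^{\mathrm{cyc}}/K)=0$ by \cite{FW}. Every finite place has infinite decomposition group in $K^{\mathrm{cyc}}/K$. By~\ref{sec:c} it follows that $c_S(K^{\mathrm{cyc}})=0$, and hence that $c_S(L_{(0)})=0$.

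By \eqref{eq:c} and Theorem~\ref{thm:generic}(2), there is a nonzero $f\in R$ such that $c_S(L_\pf)=0$ for all $\pf\in X_e$ with $f\notin\pf$. For these primes $r(L_\pf/K)=0$, by \eqref{eq:compare}. Only finitely many primes of height one contain $f$, so the theorem follows.
\end{proof}

\begin{example}\label{ex:irregular}
Let $k$ be even with $2\leq k\leq p-3$, and suppose that $p$ divides the numerator of the Bernoulli number $B_k$. Let $\xi\in\ZZ_p[[t]]$ be the constant term of the Eisenstein family of tame level one through weight $k$. This is a Kubota--Leopoldt series, and it is neither zero nor a unit. The quotient of the ordinary cuspidal Hecke algebra by the corresponding Eisenstein ideal is $\ZZ_p[[t]]/(\xi)$; see \cite{Em}. So some cuspidal family has a height one prime $\qf$ containing $\xi$ at which the semisimplification of $\rho_\qf$ is $1\oplus\psi$, with $\psi$ odd and unramified outside $p\infty$.

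If $\psi$ had finite order, then the image of $\xi$ in $\kappa(\qf)$ would be $L(0,\psi)/2$, which is not zero. Hence the family satisfies Definition~\ref{def:eis}. For $(p,k)=(691,12)$ it is the family through $\Delta$, since $S_{12}(SL_2(\ZZ))$ is one-dimensional.
\end{example}

\end{document}
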